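\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand*{\div}{\operatorname{div}}
\newcommand*{\curl}{\operatorname{curl}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\bydef}{\overset{\rm def}{=}}
\newcommand*{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the stability of planar ideal flows]
{A short proof of the stability of planar ideal flows with applications to viscous fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ars\'enio and Houamed: Yudovich solutions of the forced Euler equations in the plane depend continuously, in $L^\infty([0,T];H^1)$, on their initial data and sources.

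The equations enter only through the $L^2$ identity for the difference of two solutions. Applied to a solution and its own translate, this identity gives an exact balance for the $H^1$ norm. Applied to a solution and its approximation, it gives convergence in $L^2$. Expanding a square then gives convergence in $H^1$, uniformly in time. The proof uses no vorticity equation, flow map, renormalization, commutator estimate or frequency decomposition.

The argument also covers the inviscid limit. Pushed one order further, it replaces the logarithmic gain in the rate of Ars\'enio and Houamed by a power of the viscosity.
\end{abstract}

\maketitle
\tableofcontents

\section{Strong stability of planar Euler flows}

\subsection{Introduction and main result}

Fix $0<T<\infty$. This note concerns the dependence of the solution of the incompressible Euler system
\begin{equation}\label{Euler}
	\partial_t u+u\cdot\nabla u+\nabla p=g,
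	\qquad \div u=0,
	\qquad u|_{t=0}=u_0,
\end{equation}
posed on $[0,T]\times\R^2$, on the initial velocity $u_0$ and the source $g$. We call the pair $(u_0,g)$ \emph{admissible} if $\div u_0=0$ and
\[
	u_0\in H^1,\qquad \curl u_0\in L^\infty,\qquad
	g\in L^1([0,T];H^1),\qquad \curl g\in L^1([0,T];L^\infty).
\]
The solutions under study are those of the following classical theorem.

\begin{thm}[\cite{Y}]\label{thm:Y}
For every admissible pair, \eqref{Euler} has a unique solution with
\[
	u\in L^\infty([0,T];H^1),\qquad \curl u\in L^\infty([0,T];L^\infty).
\]
\end{thm}

Our purpose is to give a simple proof of the next statement, which contains the main theorem of Ars\'enio and Houamed \cite[Theorem 1.2]{AH}.

\begin{thm}\label{thm:main}
Let $(u_0^\eps,g^\eps)_{\eps>0}$ and $(u_0,g)$ be admissible pairs such that
\[
	(u_0^\eps,g^\eps)\to(u_0,g)\quad\text{in } H^1\times L^1([0,T];H^1),
	\quad\text{as }\eps\to0.
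\]
Then the corresponding solutions $u^\eps$ and $u$ of \eqref{Euler} satisfy
\begin{equation}\label{conclusion}
	\lim_{\eps\to0}\ \sup_{t\in[0,T]}\norm{u^\eps(t)-u(t)}_{H^1(\R^2)}=0.
\end{equation}
\end{thm}

\begin{rem}
In \cite{AH}, the family $(\curl u_0^\eps,\curl g^\eps)$ is assumed to be bounded in $L^\infty\times L^1([0,T];L^\infty)$. The limit is then automatically admissible, by Fatou's lemma and the lower semicontinuity of the $L^\infty$ norm under $L^2$ convergence. We have no other use for this uniform bound.
\end{rem}

The same proof applies to the Navier--Stokes system
\begin{equation}\label{NS}
	\partial_t u^\eps+u^\eps\cdot\nabla u^\eps-\eps\Delta u^\eps+\nabla p^\eps=g^\eps,
	\qquad \div u^\eps=0,
	\qquad u^\eps|_{t=0}=u_0^\eps.
\end{equation}
It is classical that, for each $\eps>0$ and each admissible pair, the unique finite-energy solution of \eqref{NS} belongs to $L^\infty([0,T];H^1)\cap L^2([0,T];H^2)$. The following statement contains \cite[Theorem 1.3]{AH}.

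\begin{thm}\label{thm:viscous}
Under the hypotheses of Theorem \ref{thm:main}, the convergence \eqref{conclusion} also holds when $u^\eps$ solves \eqref{NS} and $u$ solves \eqref{Euler}.
\end{thm}

Section \ref{sec:rate} deals with rates of convergence and is not needed for these two theorems. We do not revisit the application to plasmas in \cite[Section 3]{AH}, which uses Theorem \ref{thm:main} only through its statement.

\subsection{Overview of earlier proofs}\label{sec:overview}

A direct estimate of $u^\eps-u$ in $H^1$ would involve the gradient of $\curl u$, which is not controlled. We know of four ways around this obstacle.

Constantin, Drivas and Elgindi \cite{CDE} work on the torus. They compare the vorticities with solutions of linear problems with mollified data, using the exponential integrability of $\nabla u$ and gradient estimates with a time-dependent Lebesgue exponent. Li \cite{Li} has recently adapted this approach to sources that are only integrable in time.

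Ars\'enio and Houamed \cite{AH} work in the plane. They start from the convergence of the velocities in $L^2$ and from the enstrophy balance, which is taken as known in \cite[Section 1.5.4]{AH}. They then control the high frequencies of the vorticity with a rescaled Littlewood--Paley decomposition and commutator identities. This method is developed further in \cite{HM}.

The Lagrangian proofs, written for $g=0$, represent the vorticity through the flow and establish the stability of flow maps. See Crippa, Semenova and Spirito \cite{CSS}, Nguyen \cite{Ng}, and Ciampa, Crippa and Spirito \cite{CCS}. These works already dispense with a uniform $L^\infty$ bound on the approximating vorticities.

The shortest argument we know, and the closest to ours, deduces strong convergence from weak convergence and convergence of norms. For transport equations it goes back to DiPerna and Lions \cite{DL}. For vorticities it is indicated in \cite[Remark 2]{CDE} and carried out in \cite{CCS} and, with sources on the torus, by Nussenzveig Lopes, Seis and Wiedemann \cite{NSW}. A proof of Theorem \ref{thm:main} along those lines has four parts:
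\begin{enumerate}
	\item[(a)] the enstrophy balance, obtained from the theory of renormalized solutions, and thus from the DiPerna--Lions commutator lemma;
	\item[(b)] compactness in space and time, followed by Yudovich's uniqueness argument to identify the limit;
	\item[(c)] strong convergence at each fixed time;
	\item[(d)] a further argument along sequences of times, to make the convergence uniform.
\end{enumerate}

\subsection{The method of proof}

We keep the principle of comparing norms. Our observation is that the elementary identity behind Yudovich's uniqueness argument, which (b) requires in any case, also yields (a), because \emph{a translate of a solution is a solution}. No transport theory is then needed. Since the same identity gives convergence in $L^2$ directly, no subsequence has to be extracted either, and (c) and (d) reduce to the single inequality \eqref{square}. Here is the identity.

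\begin{lem}[Relative energy]\label{lem:energy}
Let $u,v\in L^\infty([0,T];H^1)$, with $\nabla u,\nabla v\in L^3([0,T]\times\R^2)$, solve the Euler equations with respective sources $g,f\in L^1([0,T];L^2)$. Then $u$ and $v$ are absolutely continuous in time with values in $L^2$, and $w=v-u$ satisfies
\begin{equation}\label{energy}
	\frac12\frac{d}{dt}\norm{w}_{L^2}^2
	=\int_{\R^2}(f-g)\cdot w\,dx-\int_{\R^2}(w\cdot\nabla u)\cdot w\,dx
\end{equation}
for almost every $t$.
\end{lem}

\begin{proof}
Let $P$ be the Leray projector. Since $H^1\subset L^6$, we have $u\cdot\nabla u\in L^3([0,T];L^2)$. Hence $\partial_tu=P(g-u\cdot\nabla u)$ lies in $L^1([0,T];L^2)$, and so does $\partial_t v$. We may therefore take the $L^2$ product of
\[
	\partial_tw=P(f-g-v\cdot\nabla w-w\cdot\nabla u)
\]
with $w=Pw$. The term $\int(v\cdot\nabla w)\cdot w\,dx$ vanishes, because $v,w\in H^1$ and $\div v=0$.
\end{proof}

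The individual ingredients below are classical, and we claim only the way they are combined. Lemma \ref{lem:energy} and Section \ref{step2} are Yudovich's argument \cite{Y}, with the exponent chosen as in \cite{Ch}. Difference quotients are Nirenberg's device \cite{Ni}. The energy balance of velocity increments is a form of the K\'arm\'an--Howarth--Monin relation; compare \cite{DR}. The cancellation \eqref{CH} is the familiar reason why $\int(u\cdot\nabla u)\cdot\Delta u\,dx=0$ for smooth planar fields. Finally, conservation of enstrophy for vorticities in $L^3$ is itself known, by renormalization \cite{LMN} or by Littlewood--Paley theory \cite{CCFS}.

\subsection{Notation}

We write $L^r_tX$ for $L^r([0,T];X)$. The scalar products of $L^2$ and $H^1$ are $(a,b)$ and $\langle a,b\rangle\bydef(a,b)+(\nabla a,\nabla b)$. The symbol $\nabla u$ stands for the Jacobian matrix, whose columns are $\partial_1u$ and $\partial_2u$. For $h\neq0$ and $k\in\{1,2\}$, we set
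\[
	D_k^h\phi\bydef\frac{\phi(\cdot+he_k)-\phi}{h}
	=\int_0^1\partial_k\phi(\cdot+\theta he_k)\,d\theta.
\]
If $\partial_k\phi\in L^r$ with $1\leq r<\infty$, the last formula shows that
\begin{equation}\label{quotient}
	\|D_k^h\phi\|_{L^r}\leq\norm{\partial_k\phi}_{L^r}
	\qquad\text{and}\qquad
	D_k^h\phi\to\partial_k\phi\ \text{ in }L^r,\text{ as }h\to0.
\end{equation}
Apart from the H\"older and Sobolev inequalities, the only estimate quoted in the proof of Theorem \ref{thm:main} is the Calder\'on--Zygmund bound
\begin{equation}\label{CZ}
	\norm{\nabla v}_{L^r}\leq Cr\norm{\curl v}_{L^r},\qquad 2\leq r<\infty,
\end{equation}
for divergence-free $v\in H^1$, with $C$ universal \cite[Section 7.1.1]{BCD}. In particular, Lemma \ref{lem:energy} applies to the solutions of Theorem \ref{thm:Y}.

\subsection{Proof of Theorem \ref{thm:main}}

There are three steps:
\begin{enumerate}
	\item In Section \ref{step1}, we apply \eqref{energy} to a solution and its translates.
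	\item In Section \ref{step2}, we apply \eqref{energy} to $u$ and $u^\eps$.
	\item In Section \ref{step3}, we expand $\norm{u^\eps-u}_{H^1}^2$.
\end{enumerate}

\subsubsection{Balance of the $H^1$ norm}\label{step1}

Since $u\in C_tL^2\cap L^\infty_tH^1$, the map $t\mapsto u(t)$ takes all its values in $H^1$ and is weakly continuous there. The field $v=u(t,\cdot+he_k)$ solves the Euler equations with source $g(t,\cdot+he_k)$. Dividing \eqref{energy} by $h^2$ and integrating in time, we get
\begin{equation}\label{increments}
	\|D_k^hu(t)\|_{L^2}^2=\|D_k^hu_0\|_{L^2}^2
	+2\int_0^t(D_k^hg,D_k^hu)\,d\tau
	-2\int_0^t(A\,D_k^hu,D_k^hu)\,d\tau,
\end{equation}
where $A\bydef\nabla u$. Sum over $k$ and let $h\to0$. Every term converges, by \eqref{quotient} with $r=2,3$ and by dominated convergence in time, with majorants $\norm{\nabla g}_{L^2}\norm{\nabla u}_{L^2}$ and $\norm{\nabla u}_{L^3}^3$. The cubic term disappears in the limit. Indeed, $A$ is a trace-free $2\times2$ matrix, so that $A^2=-(\det A)\,\mathrm{Id}$ and
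\begin{equation}\label{CH}
	\sum_k(A\,\partial_ku)\cdot\partial_ku=\sum_kA^2e_k\cdot Ae_k=-\det A\,\tr A=0.
\end{equation}
Adding the identity \eqref{energy} for the pair of solutions $0$ and $u$, we obtain
\begin{equation}\label{balance}
	\norm{u(t)}_{H^1}^2=\norm{u_0}_{H^1}^2+2\int_0^t\langle g,u\rangle\,d\tau,
	\qquad t\in[0,T].
\end{equation}

Thus $\norm{u(t)}_{H^1}$ is continuous, which together with weak continuity gives $u\in C_tH^1$. Moreover, \eqref{balance} implies $\norm{u}_{L^\infty_tH^1}\leq\norm{u_0}_{H^1}+2\norm{g}_{L^1_tH^1}$. All of this holds for $u^\eps$ as well. Hence there is a constant $M$ such that $\norm{u^\eps(t)}_{H^1}+\norm{u(t)}_{H^1}\leq M$ for all $t$ and all small $\eps$.

\subsubsection{Convergence in $L^\infty_tL^2$}\label{step2}

Let $w^\eps\bydef u^\eps-u$. For every $q\geq2$, H\"older's inequality, \eqref{CZ} and the embedding $H^1\subset L^4$ give
\[
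	2\int_{\R^2}|\nabla u||w^\eps|^2dx
	\leq2\norm{\nabla u}_{L^{2q}}\norm{w^\eps}_{L^4}^{2/q}\norm{w^\eps}_{L^2}^{2-2/q}
	\leq Kq\norm{w^\eps}_{L^2}^{2-2/q},
\]
where $K$ depends only on $M$ and $\norm{\curl u}_{L^\infty_tL^\infty}$. By \eqref{energy}, the positive, absolutely continuous function
\[
	Y(t)\bydef\eps+\norm{w^\eps(t)}_{L^2}^2+2M\int_t^T\norm{g^\eps-g}_{L^2}d\tau
\]
therefore satisfies, at almost every time,
\begin{equation}\label{ODE}
	Y'\leq KqY^{1-1/q}\qquad\text{for all }q\geq2.
\end{equation}
As long as $Y\leq e^{-2}$, we may take $q=\log(1/Y)$, which gives $(\log\log(1/Y))'\geq-eK$. By integration and continuity,
\begin{equation}\label{ODE:solved}
	\sup_{[0,T]}Y\leq Y(0)^{\exp(-eKT)},
	\quad\text{provided the right-hand side is less than }e^{-2}.
\end{equation}
Since $Y(0)\to0$, we conclude that $w^\eps\to0$ in $L^\infty_tL^2$.

\subsubsection{Convergence in $L^\infty_tH^1$}\label{step3}

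For $\phi\in H^1$, let $N_\eps(\phi)\bydef\sup_{t\in[0,T]}|\langle\phi,w^\eps(t)\rangle|$. These seminorms are $M$-Lipschitz on $H^1$. For $\phi$ in the dense subspace $H^2$, we have
\[
	N_\eps(\phi)\leq\norm{\phi-\Delta\phi}_{L^2}\norm{w^\eps}_{L^\infty_tL^2}\to0.
\]
Hence $N_\eps\to0$ uniformly on compact subsets of $H^1$. Now expand the square and use \eqref{balance} for $u^\eps$ and $u$, writing $\langle g^\eps,u^\eps\rangle-\langle g,u\rangle=\langle g^\eps-g,u^\eps\rangle+\langle g,w^\eps\rangle$:
\begin{equation}\label{square}
\begin{aligned}
	\norm{w^\eps(t)}_{H^1}^2
	&=\norm{u^\eps(t)}_{H^1}^2-\norm{u(t)}_{H^1}^2-2\langle u(t),w^\eps(t)\rangle\\
	&\leq\norm{u_0^\eps}_{H^1}^2-\norm{u_0}_{H^1}^2+2M\norm{g^\eps-g}_{L^1_tH^1}\\
	&\quad+2\int_0^TN_\eps(g(\tau))\,d\tau+2\sup_{\tau\in[0,T]}N_\eps(u(\tau)).
\end{aligned}
\end{equation}
This bound does not depend on $t$. Its first line tends to zero by hypothesis. The integral tends to zero by dominated convergence, and the supremum does so because $u([0,T])$ is compact in $H^1$. This proves \eqref{conclusion}. \qed

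\subsection{Proof of Theorem \ref{thm:viscous}}\label{sec:viscous}

The solution of \eqref{NS} solves the Euler equations with source $g^\eps+\eps\Delta u^\eps\in L^1_tL^2$. Also $\nabla u^\eps\in L^3_tL^3$, by the inequality $\norm{\phi}_{L^3}^3\leq\norm{\phi}_{L^2}\norm{\phi}_{L^4}^2\leq C\norm{\phi}_{L^2}\norm{\phi}_{H^1}^2$. So Lemma \ref{lem:energy} applies.

In Section \ref{step1}, the right-hand side of \eqref{increments} gains the term $-2\eps\int_0^t\|D_k^h\nabla u^\eps\|_{L^2}^2d\tau$, and \eqref{balance} becomes
\[
	\norm{u^\eps(t)}_{H^1}^2+2\eps\int_0^t\norm{\nabla u^\eps}_{H^1}^2d\tau
	=\norm{u_0^\eps}_{H^1}^2+2\int_0^t\langle g^\eps,u^\eps\rangle\,d\tau.
\]
The bound by $M$ and the inequality \eqref{square} remain valid, since they use only an upper bound on $\norm{u^\eps(t)}_{H^1}$. In Section \ref{step2}, the new term is $2\eps(\Delta u^\eps,w^\eps)\leq2\eps M^2$, and we recover \eqref{ODE} by adding $2\eps M^2(T-t)$ to $Y$. Nothing else changes. \qed

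\section{Rate of the inviscid limit}\label{sec:rate}

\subsection{Statement of the result}

Keeping $h$ fixed in \eqref{increments} makes the method quantitative. We write $\delta_y\phi\bydef\phi(\cdot+y)-\phi$, $\omega\bydef\curl u$ and $\omega^\eps\bydef\curl u^\eps$, and we denote the usual Besov spaces by $B^s_{p,\infty}$.

\begin{thm}\label{thm:rate}
Let $0\leq\sigma<s<1$, $2<p<\infty$ and $\alpha>0$. Let $u$ and $u^\eps$ solve \eqref{Euler} and \eqref{NS} with no source and with the same divergence-free datum $u_0\in H^1$, where $\omega_0\in L^\infty\cap B^s_{2,\infty}$. Suppose that $\norm{u^\eps-u}_{L^\infty_tL^2}=O(\eps^\alpha)$ and that
\begin{equation}\label{hyp}
	\norm{\delta_y\omega^\eps(t)}_{L^p}+\norm{\delta_y\omega(t)}_{L^p}\leq C|y|^\sigma,
	\qquad 0<|y|\leq1,
\end{equation}
for almost every $t\in[0,T]$, with $C$ independent of $\eps$, $t$ and $y$. Then there is $\sigma'>\sigma$ such that
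\[
	\norm{u^\eps-u}_{L^\infty_t\dot H^1}=O\Big(\eps^{\frac{\alpha\sigma'}{1+\sigma'}}\Big).
\]
\end{thm}

We will use the classical bound, valid without sources,
\begin{equation}\label{max}
	\norm{\omega^\eps(t)}_{L^r},\ \norm{\omega(t)}_{L^r}\leq\norm{\omega_0}_{L^r},
	\qquad 2\leq r\leq\infty.
\end{equation}

\begin{rem}
Theorem \ref{thm:rate} implies \cite[Theorem 2.1]{AH}. There, the vorticities are assumed to be uniformly bounded in $B^{s(t)}_{2,\infty}\cap B^{s(t)}_{p,\infty}$, where $s(t)\geq0$ decreases strictly from $s(0)=s$, and the resulting rate is
\[
	\eps^{\frac{\alpha\sigma}{1+\sigma}}\,|\log\eps|^{-\frac1{2(1+\sigma)}},
	\qquad \sigma=s(T).
\]
With this $\sigma$, hypothesis \eqref{hyp} follows from the description of $B^\sigma_{p,\infty}$ by differences if $\sigma>0$, and from \eqref{max} if $\sigma=0$. As $\sigma'>\sigma$, the logarithm improves to a power of $\eps$. The idea of gaining on interpolation by integrating the flux of enstrophy towards small scales is due to \cite{AH}. The additional gain comes from bounding this flux in terms of the small-scale enstrophy itself.
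\end{rem}

\subsection{Proof of Theorem \ref{thm:rate}}

Let $v$ be either $u$ or $u^\eps$, with viscosity $\nu=0$ or $\nu=\eps$, let $A\bydef\nabla v$, and let $0<h\leq1$. The constants implicit in $\lesssim$ and $\asymp$ do not depend on $\eps$, $h$, $t$ or the exponent $q$ below.

\subsubsection{The enstrophy at small scales}

By Plancherel's theorem,
\[
	R_v\bydef\norm{\nabla v}_{L^2}^2-\sum_k\|D_k^hv\|_{L^2}^2=\int_{\R^2}m_h(\xi)|\hat v(\xi)|^2d\xi,
\]
where
\[
	m_h(\xi)\bydef\sum_k\Big(\xi_k^2-\frac4{h^2}\sin^2\frac{h\xi_k}2\Big)
	\asymp|\xi|^2\min(1,h^2|\xi|^2).
\]
Comparing symbols, and using $\omega_0\in B^s_{2,\infty}$ for the second bound, we find
\begin{equation}\label{R:facts}
	\sup_{|y|\leq h}\norm{\delta_yA}_{L^2}^2\lesssim R_v,
	\qquad
	R_v(0)\lesssim\sum_{j\geq0}\min(1,4^jh^2)\,4^{-js}\lesssim h^{2s}.
\end{equation}
Next, sum \eqref{increments} over $k$, with the viscous term of Section \ref{sec:viscous}, and subtract the result from its limit as $h\to0$. This shows that $R_v$ is absolutely continuous and that
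\[
	R_v'=2\Pi_h-2\nu\int_{\R^2}m_h|\xi|^2|\hat v|^2d\xi\leq2\Pi_h,
	\qquad
	\Pi_h\bydef\sum_k(A\,D_k^hv,D_k^hv).
\]
Since $m_{-h}=m_h$, we also have $R_v'\leq2\Pi_{-h}$, and thus $R_v'\leq\Pi_h+\Pi_{-h}$.

\subsubsection{Bound on the flux}

Write $D_k^{\pm h}v=Ae_k+r_k^\pm$, where $r_k^\pm\bydef\int_0^1\delta_{\pm\theta he_k}(Ae_k)\,d\theta$, and set $G_k\bydef(A+A^{\mathsf T})Ae_k$. By \eqref{CH},
\[
	\Pi_{\pm h}=\sum_k\big[(r_k^\pm,G_k)+(Ar_k^\pm,r_k^\pm)\big].
\]
The terms that are linear in $r_k^\pm$ add up to an expression that is quadratic in the increments. Indeed, $(\delta_yF+\delta_{-y}F,G)=-(\delta_yF,\delta_yG)$ for all $F,G\in L^2$, so that
\[
	(r_k^++r_k^-,G_k)=-\int_0^1\big(\delta_{\theta he_k}(Ae_k),\delta_{\theta he_k}G_k\big)\,d\theta,
\]
and $|\delta_yG_k|\lesssim(|A|+|A(\cdot+y)|)\,|\delta_yA|$. For $q\geq2$, H\"older's inequality now gives
\[
	R_v'\lesssim\norm{A}_{L^{\frac{pq}{p-2}}}
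	\sup_{|y|\leq h}\norm{\delta_yA}_{L^2}^{2-2/q}
	\sup_{|y|\leq h}\norm{\delta_yA}_{L^p}^{2/q}
	\lesssim q\,R_v^{1-1/q}\,h^{2\sigma/q}.
\]
Here the first factor is bounded by \eqref{CZ} and \eqref{max}, the second by \eqref{R:facts}, and the third by \eqref{CZ} and \eqref{hyp}.

Consequently, $Y\bydef h^{-2\sigma}(R_v+h^{2s})$ satisfies \eqref{ODE}, with a new constant $K$ independent of $h$ and $\eps$. Moreover, $Y(0)\lesssim h^{2(s-\sigma)}$ by \eqref{R:facts}. For small $h$, we deduce from \eqref{ODE:solved} that
\[
	\sup_{[0,T]}R_v\lesssim h^{2\sigma'},
	\qquad
	\sigma'\bydef\sigma+(s-\sigma)\exp(-eKT).
\]

\subsubsection{Choice of $h$}

Since $|\xi|^2\lesssim h^{-2}+m_h(\xi)$, we have, uniformly in time,
\[
	\norm{u^\eps-u}_{\dot H^1}^2
	\lesssim h^{-2}\norm{u^\eps-u}_{L^2}^2+R_{u^\eps}+R_u
	\lesssim h^{-2}\eps^{2\alpha}+h^{2\sigma'}.
\]
Taking $h=\eps^{\alpha/(1+\sigma')}$ completes the proof. \qed

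\end{document}
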